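\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{An index gap for monotone Hamiltonian spaces with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, positive monotone symplectic manifold of dimension $2n$ and index $k$, with a Hamiltonian circle action with isolated fixed points. We prove that, unless $k\geq n$, the dimension is bounded in terms of the coindex $c=n+1-k$. If $c=2$ then $n\leq 6$, and if $c\geq3$ then $n\leq(c-1)(c+2)$. The bounds are sharp for the symplectic analogues of del Pezzo and Mukai manifolds. For GKM actions we obtain $n\le 4c-2$, and a sharp bound on the Euler characteristic when $k\geq n/2+1$.
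\end{abstract}

\maketitle

\section{Introduction}

Hirzebruch asked for a classification of the compactifications of $\C^n$ with second Betti number one. Godinho, Lindsay and Sabatini \cite{GLS} proposed a symplectic version of this problem: to classify the closed symplectic manifolds with $b_2=1$ that carry a Hamiltonian torus action with isolated fixed points. These manifolds are \textbf{positive monotone}, so that $c_1=[\omega]$ after rescaling. The first invariant of a positive monotone manifold of dimension $2n$ is its \textbf{index} $k$, the divisibility of $c_1$. We call $c=n+1-k$ the \textbf{coindex}.

Fano manifolds are classified by increasing coindex. Coindex $0$ and $1$ give projective spaces and quadrics \cite{KO}, coindex $2$ gives the del Pezzo manifolds \cite{Fu}, and coindex $3$ the Mukai manifolds \cite{Mu}. In large dimension the last two lists contain only weighted complete intersections, in agreement with Hartshorne's conjecture (see \cite{IR}). These classifications rely on linear systems, which are not available in the symplectic category.

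For Hamiltonian actions with isolated fixed points, Sabatini \cite{S} proved that $c\geq 0$ and found relations among the Chern numbers when $c\le3$. The cases $c=0,1$ were studied under additional hypotheses by Hattori \cite{Ha}, and for GKM actions by Holmes \cite{Ho}, who used Gromov--Witten theory. For $c\geq2$, it is shown in \cite{GLS}, with the help of a computer, that an $8$-manifold with a $T^2$-action with six fixed points has the invariants of the quintic del Pezzo fourfold $W$ or of the Fano--Mukai fourfold $V$. To our knowledge, no bound on the dimension has appeared, even for $c=2$.

Table \ref{tab} lists $W$ and $V$ together with a Grassmannian, the spinor tenfold $S_{10}$ and the Cayley plane.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $W$ & $Gr(2,5)$ & $V$ & $S_{10}$ & $E_6/P_1$\\ \hline\hline
$n$ & 4&6&4&10&16\\ \hline
$k$ & 3&5&2&8&12\\ \hline
$c$ & 2&2&3&3&5\\ \hline
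$\chi$ & 6&10&6&16&27\\ \hline
\end{tabular}
\medskip
\caption{Some examples of small coindex.}\label{tab}
\end{table}

\subsection{Main results}

Our main result is that each coindex $c\geq2$ occurs in only finitely many dimensions. All manifolds are assumed connected.

\begin{maintheorem}
Let $(M,\omega)$ be a closed, positive monotone symplectic manifold of dimension $2n$ and coindex $c$, admitting a Hamiltonian circle action with isolated fixed points.
\begin{itemize}
\item If $c=2$, then $n\leq 6$.
\item If $c\geq3$, then $n\leq (c-1)(c+2)$. In particular, $n\leq10$ if $c=3$.
\end{itemize}
\end{maintheorem}

Thus the possible indices in dimension $2n$ have a gap of length about $\sqrt n$ just below $n$. Nothing is assumed about the Betti numbers or the weights, and no positive multigraph in the sense of \cite{GLS} is required. The bounds for $c=2,3$ are attained by $Gr(2,5)$ and $S_{10}$.

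A torus action with isolated fixed points is \textbf{GKM} if the weights at each fixed point are pairwise linearly independent. For these actions the gap is linear in $n$.

\begin{theorem}\label{thm:gkm}
Let $(M,\omega)$ be a closed, positive monotone Hamiltonian GKM space of dimension $2n$ and index $k$.
\begin{enumerate}
\item If $k>(3n+2)/4$, then $k\geq n$.
\item If $k\geq n/2+1$, then
$\displaystyle\chi(M)\leq \frac{(n+2)k}{2k-n}$.
\end{enumerate}
\end{theorem}

Both $Gr(2,5)$ and $S_{10}$ have $k=(3n+2)/4$. Equality holds in (2) for these two manifolds, and for $\C P^n$, the even-dimensional quadrics, $\C P^a\times\C P^a$, all $Gr(2,a)$ and $E_6/P_1$. Bounds on $\chi$ were asked for in \cite{KSZ}.

The proof uses the spectral curve of the equivariant quantum cohomology. We show that the component of this curve containing the minimum of the moment map is rational (Section \ref{sec:curve}). We then show that it interacts with no other component on which $c_1$ is nonconstant (Section \ref{sec:decouple}). Consequently the solution of the quantum differential equation attached to the minimum is hypergeometric. Comparing it with the shift operator determines the weights at the minimum, and forces $c\leq1$ (Section \ref{sec:weights}).

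The model for the last step is Iritani's derivation of the toric mirror theorem from shift operators \cite{Ir}. There the weights are known and the solution is computed, while we argue in the opposite direction.

Our results do not settle the finiteness questions of \cite{GLS} in a fixed dimension. They also leave the following problem open.

\begin{question}
Does Theorem \ref{thm:gkm} hold for all Hamiltonian circle actions with isolated fixed points?
\end{question}

\section{Preliminaries}

Throughout, $(M,\omega)$ is closed of dimension $2n$, with $c_1=[\omega]$ and index $k$ satisfying $2k\geq n+2$. A torus $T$ acts in a Hamiltonian way with finite fixed point set $\cP$. We fix a circle in $T$ with the same fixed points.

\subsection{Equivariant cohomology}

Let $H=H^*_{S^1}(M;\C)$, a free module over $\C[\lambda]$ concentrated in even degrees. From now on, \emph{degree} means half the cohomological degree. Put $x=c_1^{S^1}/k$. We choose the sign of $\lambda$ so that
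\[
x(p)=a_p\lambda,\qquad a_p=-\tfrac1k\,(\text{sum of the weights at }p).
\]
Up to a positive factor, $a_p$ is the value of a moment map at $p$. We call it the \textbf{level} of $p$.

We replace the circle by its $k$-fold cover, so that all levels are integers and $x$ is an integral equivariant class. Let $p_0$ and $p_\infty$ be the minimum and the maximum, with levels $a_0<0<a_\infty$. Let $w_1,\dots,w_n>0$ be the weights at $p_0$. Reversing the action if necessary, we assume
\begin{equation}\label{eq:alpha}
\alpha:=-a_0\geq a_\infty .
\end{equation}

Let $e_p$ be the equivariant Euler class of $T_pM$, and let $[p]\in H$ be the class dual to $p$. It restricts to $e_p$ at $p$ and to zero at the other fixed points. After setting $\lambda=1$, the classes of degree $j$ form a subspace $F_j\subset\C^{\cP}$ of dimension $b_0+b_2+\dots+b_{2j}$. By the localization formula and Poincar\'e duality,
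\begin{equation}\label{eq:perp}
F_j^\perp=F_{n-1-j}\quad\text{for the pairing}\quad (f,g)=\sum_{p\in\cP}\frac{f(p)g(p)}{e_p}.
\end{equation}

\subsection{Quantum cohomology and the shift operator}

The small equivariant quantum cohomology is the graded commutative algebra $(H[q],*)$. Here $\deg q=k$, and a sphere of class $\beta$ is weighted by $q^{x(\beta)}$. In total degree less than $k$, the product $*$ is the cup product. Since $2k>n+1$, we have
\begin{equation}\label{eq:chev}
x*b=xb+q\,Ab\qquad(b\in H),
\end{equation}
where $A$ is a $\C[\lambda]$-linear operator of degree $1-k$. The quantum connection is $\nabla=zq\partial_q+x*$, with $\deg z=1$.

Counting sections of the Hamiltonian fibration over $S^2$ clutched by the circle action, equivariantly for the action and for the rotation of $S^2$, gives the \textbf{shift operator}.

\begin{theorem}[Liebenschutz-Jones \cite{LJ}; Gonz\'alez--Mak--Pomerleano \cite{GMP}]\label{thm:shift}
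The shift operator $S$ is a degree-preserving $\C[z,q^{\pm1}]$-linear bijection of $H[z,q^{\pm1}]$. Its inverse is the shift operator of the reversed action. It commutes with $\nabla$, and $S(\lambda b)=(\lambda+\epsilon z)S(b)$ for a sign $\epsilon$ depending on conventions.
\end{theorem}

A section is weighted by $q^{c_1^{\rm vert}/k}$. This exponent is an integer because the levels are integers. Write $\tau$ for the substitution $\lambda\mapsto\lambda+\epsilon z$. We need the lowest order term of $S$, which is the equivariant form of a computation of McDuff and Tolman \cite[Section 3]{MT}; compare \cite{Ir}.

\begin{lemma}\label{lem:lead}
After possibly replacing $S$ by its inverse, we have $S=q^{a_0}(S_0+qS_1+\cdots)$, where for $b\in H$
\[
S_0(b)=s\cdot\tau(b(p_0))\,\frac{[p_0]}{e_{p_0}},\qquad s=\pm\prod_{j=1}^n\prod_{i=0}^{w_j-1}(w_j\lambda+\epsilon iz).
\]
\end{lemma}

\begin{proof}
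Choose the direction of clutching for which the constant section $\sigma$ at $p_0$ has normal bundle $\bigoplus_j\mathcal O(-w_j)$. Its vertical Chern number is $ka_0$. For the almost complex structure induced by an invariant one on $M$, every other stable holomorphic section has larger area \cite[Lemma 3.1]{MT}. By monotonicity, it also has larger vertical Chern number.

The moduli space of lowest order is therefore the single point $\sigma$. The linearized operator has zero kernel, and cokernel $\bigoplus_jH^1(\mathcal O(-w_j))$. So $\sigma$ contributes the equivariant Euler class of this cokernel. Up to a common sign, the fibres of $\mathcal O(-w_j)$ at the poles have weights $w_j\lambda$ and $w_j(\lambda+\epsilon z)$. Hence $H^1$ has weights $w_j\lambda+\epsilon iz$ for $0<i<w_j$. The factors of $s$ with $i=0$ cancel $e_{p_0}$.
\end{proof}

\section{Lines}\label{sec:lines}

A \textbf{line} is a pseudoholomorphic sphere on which $x$ has degree one. Lines are simple and cannot bubble.

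Take a finite-dimensional approximation $E\times_TM\to E/T$ of the Borel construction, with a generic family of compatible almost complex structures on the fibres. The lines in the fibres form a closed oriented manifold $\cL$, and the universal line is a sphere bundle $U\to\cL$. By the Leray--Hirsch theorem, the pull-back to $U$ of an equivariant class $f$ is $f'+\phi(f)x$, where $f'$ and $\phi(f)$ come from $\cL$. The class $\phi(f)$ is the fibre integral of $f$.

Let $\ev\colon U\times_{\cL}U\to E\times_T(M\times M)$ be the evaluation map, and put
\[
\mathcal A=\ev_*1,\qquad \mathcal A_i^f=\ev_*\phi(f)^i .
\]
These define equivariant classes on $M\times M$, of degrees $c$ and $c+i(\deg f-1)$. They represent the Gromov--Witten invariants $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot,f,\dots,f\rangle$ of degree one. Use subscripts for the pull-backs from the two factors. On $U\times_\cL U$ we have $f_1-f_2=\phi(f)(x_1-x_2)$, so
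\begin{equation}\label{eq:div}
(x_1-x_2)^i\,\mathcal A^f_i=(f_1-f_2)^i\,\mathcal A .
\end{equation}

We restrict these classes to our circle, and write $v_p=\mathcal A(p,\cdot)\in H$. This class has degree $c$, and $v_p(p')=v_{p'}(p)$. By the divisor axiom,
\begin{equation}\label{eq:v}
Ab=\sum_{p\in\cP}\frac{b(p)}{e_p}\,v_p,\qquad\text{and hence}\qquad (x-a_p\lambda)*[p]=q\,v_p .
\end{equation}

Fix a compatible $T$-invariant almost complex structure $J$. Two distinct fixed points are \textbf{neighbours} if they lie on a $J$-line with $T$-invariant image. The action lifts to the domain of such a line, and the two points are the images of the poles. If our circle rotates the domain with speed $g>0$, then their levels differ by $g$. In particular, neighbours have different levels.

\begin{lemma}\label{lem:support}
If $p\neq p'$ are not neighbours, then $\mathcal A$ and all the $\mathcal A^f_i$ vanish at $(p,p')$.
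\end{lemma}

\begin{proof}
This is the usual localization argument. The images of the $J$-lines through $p$ and $p'$ form a compact set for the Hausdorff metric on compact subsets of $M$, and $T$ fixes none of them. Cover this set by finitely many invariant open sets, each mapping equivariantly to a circle quotient of $T$. Let $\mathcal N$ be their union. Then some product $\pi$ of nonzero characters vanishes in $H_T^*(\mathcal N)$.

Choose the generic family close to the one induced by $J$. By Gromov compactness, all lines passing close to the sections $p$ and $p'$ lie in $E\times_T\mathcal N$. Hence $\pi\cdot\mathcal A^f_i(p,p')=0$ in $H^*(E/T)$ for all $i\geq0$. Taking $E$ large proves the claim.
\end{proof}

\begin{lemma}\label{lem:valence}
Each of $p_0$ and $p_\infty$ has at most $n$ neighbours. If the $T$-action is GKM, this holds for every fixed point.
\end{lemma}

\begin{proof}
In the GKM case an invariant line is one of the invariant spheres, and $n$ of these pass through each fixed point.

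In general, let $p$ be a neighbour of $p_0$ at level $a_0+g$. Both points lie in one component $Y$ of $M^{\Z_g}$, and all levels in $Y$ are congruent modulo $g$. So no fixed point of $Y$ has level strictly between those of $p_0$ and $p$. By \cite[Lemma 3.1]{T}, the point $p$ has exactly one negative weight $-w$ in $Y$. Here $g$ divides $w$. The component of $M^{\Z_w}$ through $p$ contains a fixed point of level at most $a_p-w$, so $w=g$.

Rigidity of the Todd genus of $Y$ gives $\sum_{p'}\prod_{w'}(1-t^{w'})^{-1}=1$, where $p'$ runs over the fixed points of $Y$ and $w'$ over the weights of $T_{p'}Y$. Compare the coefficients of $t^g$. The number of points of $Y$ whose only negative weight is $-g$ equals the multiplicity of $g$ among $w_1,\dots,w_n$. Summing over $g$ proves the claim for $p_0$. The proof for $p_\infty$ is the same.
\end{proof}

\section{The spectral curve}\label{sec:curve}

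In Sections \ref{sec:curve} and \ref{sec:decouple} we set $\lambda=1$ unless it is displayed. The quantum cohomology is then finite and free over $\C[q]$, with fibre $\C^{\cP}$ at $q=0$. Its generic fibre is therefore a product of function fields. The \textbf{spectral curve} $\Sigma$ is the disjoint union of the corresponding smooth projective curves. The map $q\colon\Sigma\to\C P^1$ is unramified over $0$, and $q^{-1}(0)=\cP$. For a component $C$, let $N_C=|C\cap\cP|$ be the degree of $q$ on $C$.

A class $b$ of degree $j$ is a meromorphic function on $\Sigma$. It is regular where $q$ is finite and takes the value $b(p)$ at $p\in\cP$. The product $*$ becomes the product of functions. The characteristic polynomial of $b*$ is homogeneous, so $b=O(|q|^{j/k})$ as $q\to\infty$. Consequently
\begin{equation}\label{eq:zeros}
b|_C\equiv0,\quad\text{or}\quad b \text{ has at most } jN_C/k\text{ zeros on }C,
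\end{equation}
counted with multiplicity.

The next lemma expresses the Lagrangian property of the spectrum (compare \cite{GMP}).

\begin{lemma}\label{lem:branch}
In Lemma \ref{lem:lead} we have $\epsilon=1$. Every branch of $x$ at $q=\infty$ has the form $\gamma q^{1/k}+o(1)$ with $\gamma\in\C$.
\end{lemma}

\begin{proof}
In a homogeneous $\C[\lambda]$-basis of $H$, let $X$ be the matrix of $x*$, and write $S=(G+zG'+\cdots)\tau$. The equation $\nabla S=S\nabla$ gives
\[
[X,G]=0,\qquad q\partial_qG+[X,G']=\epsilon\,G\,\partial_\lambda X .
\]
Near a generic $(\lambda,q)$, let $\xi$ be an eigenvalue of $X$, with multiplicity $r$ and spectral projector $\Pi$. Let $D$ be the determinant of $G$ on the image of $\Pi$. Multiplying by $\Pi G^{-1}$ and taking traces gives $q\partial_q\log D=\epsilon r\,\partial_\lambda\xi$. Since $\xi$ is homogeneous of degree one, at $\lambda=1$ this reads
\begin{equation}\label{eq:lag}
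q\partial_q\log D=\epsilon r\,(\xi-kq\partial_q\xi).
\end{equation}
On the branch through $p_0$ we have $r=1$, and $D$ has order $a_0$ at $q=0$ by Lemma \ref{lem:lead}. So $a_0=\epsilon a_0$, and $\epsilon=1$.

The characteristic polynomials of $G$ and $G^{-1}$ have coefficients of degree zero, which lie in $\C[\lambda^k/q]$. Hence the algebraic functions $D^{\pm1}$ are bounded as $q\to\infty$, and the left side of \eqref{eq:lag} tends to zero. The only nonnegative exponent that can occur in the Puiseux series of $\xi$ is therefore $1/k$.
\end{proof}

Call a component \textbf{horizontal} if $x$ is constant on it. By Lemma \ref{lem:branch}, \emph{all fixed points on horizontal components have level zero}. For any component $C$, the sum of the branches of $x$ on $C$ is a polynomial in $q$ without constant term. Thus
\begin{equation}\label{eq:centre}
\sum_{p\in C\cap\cP}a_p=0 .
\end{equation}

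\begin{proposition}\label{prop:count}
Let $p$ be a fixed point with at most $n$ neighbours. Let $N$ be the number of fixed points on the components where $[p]\not\equiv0$. Then
\begin{equation}\label{eq:count}
N\leq\frac{(n+2)k}{2k-n}=k+\frac{2ck}{k-c+1}.
\end{equation}
If $k\geq3c$, then $N<2k$, and at most one of these components is not horizontal.
\end{proposition}

\begin{proof}
The function $[p]$ vanishes at every $p'\in\cP\setminus\{p\}$. In the quantum cohomology,
\[
[p]*[p]=e_p[p]+q\,\mathcal A_1^{[p]}(p,\cdot)+O(q^2).
\]
If $p'$ is not a neighbour of $p$, Lemma \ref{lem:support} shows that $[p]([p]-e_p)=O(q^2)$ near $p'$. So $[p]$ has at least a double zero there. By \eqref{eq:zeros}, $2(N-1)-n\leq nN/k$, which is \eqref{eq:count}.

If $k\geq3c$, the right side of \eqref{eq:count} is less than $2k$. On any component, $x$ has degree at most $N_C/k$. A component that is not horizontal therefore has $N_C\geq k$.
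\end{proof}

Until the end of Section \ref{sec:weights} we assume that
\begin{equation}\label{eq:standing}
c\geq2\quad\text{and}\quad k\geq3c .
\end{equation}
Let $C_0$ be the component containing $p_0$, and let $\cP_0=C_0\cap\cP$. This component is not horizontal, since $a_0\neq0$. Let $\cP_1$ be the set of fixed points on the \emph{other} non-horizontal components.

By Lemma \ref{lem:valence} and Proposition \ref{prop:count},
\begin{equation}\label{eq:m}
|\cP_0|=k+m,\qquad 0\leq m\leq \frac{2ck}{k-c+1}<k .
\end{equation}
Hence $x$ has degree one on $C_0$ and identifies it with $\C P^1$. In particular, the levels of the points of $\cP_0$ are distinct. By Lemma \ref{lem:branch}, the function $q$ has a pole of order $k$ at $x=\infty$, and any other pole lies at $x=0$. So, for some $\gamma\neq0$,
\begin{equation}\label{eq:q}
q=\frac{P(x)}{\gamma x^m}\ \text{ on }C_0,\qquad P(x)=\prod_{p\in\cP_0}(x-a_p).
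\end{equation}
The restriction of a class $b$ of degree $j$ to $C_0$ is thus a Laurent polynomial $\hat b(x)$, with exponents in $[-jm/k,\,j]$.

\section{Decoupling the rational component}\label{sec:decouple}

\begin{proposition}\label{prop:decouple}
Assume \eqref{eq:standing}. If the $T$-action is GKM, or if $k\geq c^2$, then
\begin{equation}\label{eq:decouple}
\mathcal A(p,p')=0\qquad\text{for all }p\in\cP_0\text{ and } p'\in\cP_1 .
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop:count} and \eqref{eq:v} give the following fact.
\begin{itemize}
\item[$(*)$] If $p$ lies on a non-horizontal component and has at most $n$ neighbours, then $v_p$ vanishes identically on every other non-horizontal component.
\end{itemize}
This proves the GKM case. Now let $k\geq c^2$.

\smallskip
\emph{Step 1: the Laurent polynomials $\hat v_p$.}
Put $e=\lfloor(c-1)m/k\rfloor$. By \eqref{eq:m},
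\[
\frac{(c-1)m}{k}\leq\frac{2c(c-1)}{c^2-c+1}<2,
\]
so $e\leq1$. If $e=1$, then $m\geq k/(c-1)>c+1$.

By \eqref{eq:v} and \eqref{eq:q}, the pole of $\hat v_{p_0}$ at $0$ has order at most $nm/k-m=(c-1)m/k$. All the $v_p$ have the same image in ordinary cohomology, so $v_p-v_{p_0}\in F_{c-1}$. Hence every $\hat v_p$ has exponents in $[-e,c]$, and its coefficient of $x^c$ does not depend on $p$.

\smallskip
\emph{Step 2: a class supported on $\cP_0$.}
Put $(m',c')=(m-1,c-1)$ if $m>0$, and $(m',c')=(0,c)$ if $m=0$. Define $f\in\C^\cP$ by
\[
f(p)=e_p\,a_p^{m'}/P'(a_p)\ \text{ for }p\in\cP_0,\qquad f(p)=0\ \text{ otherwise}.
\]
If $b\in F_{n-1-c'}$, then $x^{m'}\hat b$ is a polynomial of degree at most $k+m-2$. The residue theorem for $x^{m'}\hat b\,dx/P$ gives $(f,b)=0$. So $f\in F_{c'}$ by \eqref{eq:perp}.

Thus $\hat f$ is nonzero and has exponents in $[-e,c']$. Let $Z\subset\C$ consist of $0$ and the zeros of $\hat f$. Then $|Z|\leq 1+c'+e\leq c+1$.

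\smallskip
\emph{Step 3: a zero of high order.}
Let $p'\in\cP_1$ have level $a\notin Z$, and put $g=\hat v_{p'}$. We claim that $g$ vanishes to order at least $c+e-1$ at $a$. For $1\leq i\leq c+e-1$ we have
\begin{equation}\label{eq:ineq}
c+i(c'-1)\leq n-1-c',\qquad (i+1)e\leq m' .
\end{equation}
Indeed, $n-1=k+c-2$. The first inequality reduces to $c^2+1\leq k+c-2$ if $m=0$, and follows from $c^2-1\leq k+c-2$ if $m>0$. Both hold because $k\geq\max(c^2,6)$. The second inequality follows from Step 1.

Let $t_i=\mathcal A^f_i(\cdot,p')\in F_{c+i(c'-1)}$. By \eqref{eq:perp} and \eqref{eq:ineq}, $(t_i,f)=0$. For $p\in\cP_0$ with $a_p\neq a$, equation \eqref{eq:div} gives
\[
t_i(p)=g(a_p)\hat f(a_p)^i/(a_p-a)^i .
\]
If $a_p=a$, then $t_i(p)=g(a_p)=0$ by Lemma \ref{lem:support}. In particular, $x^{m'}g/P$ is regular at $a$. Consider
\[
\Omega_i=\frac{x^{m'}g(x)}{P(x)}\cdot\frac{\hat f(x)^i}{(x-a)^i}\,dx .
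\]
By \eqref{eq:ineq}, $x^{m'}g\hat f^i$ is a polynomial and $\Omega_i$ is regular at infinity. Its residues away from $a$ add up to $(t_i,f)=0$, so its residue at $a$ vanishes. Since $a\hat f(a)\neq0$, induction on $i$ proves the claim.

\smallskip
\emph{Step 4: conclusion.}
By $(*)$ applied to $p_0$, we have $g(a_0)=0$. If $p_\infty\in\cP_0$, then also $g(a_\infty)=0$. If $p_\infty\notin\cP_0$, then $\hat v_{p_\infty}=0$ by $(*)$, so the coefficient of $x^c$ in $g$ vanishes. In either case the polynomial $x^eg$ has more zeros than its degree permits, and so $g=0$.

Finally, let $p\in\cP_0$, and let $C\neq C_0$ be a non-horizontal component. At most $(c+1)N_C/k$ fixed points of $C$ have level in $Z$. We have shown that $v_p$ vanishes at all the others. As $k>2c+1$, this gives more than $cN_C/k$ zeros. By \eqref{eq:zeros}, $v_p\equiv0$ on $C$.
\end{proof}

\section{The weights at the minimum}\label{sec:weights}

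In this section we prove the following result.

\begin{proposition}\label{prop:final}
Conditions \eqref{eq:standing} and \eqref{eq:decouple} cannot both hold.
\end{proposition}

Assume that they do. We restore the variable $\lambda$, and write $\hat b(x,\lambda)$ and $P(x,\lambda)$ for the homogenizations of $\hat b$ and $P$. In $\nabla$, $S$ and $s$ we set $z=1$.

\subsection{A hypergeometric solution}

Let $K=\C(\lambda)$ and $\theta_d=a_0\lambda+d$. Define $K$-linear functionals $\ell_d$ on $H\otimes_{\C[\lambda]}K$ by
\begin{equation}\label{eq:ell}
\ell_0(b)=b(p_0),\qquad \ell_d\big((\theta_d-x)b\big)=\ell_{d-1}(Ab)\quad(d\geq1).
\end{equation}
This is possible because $\theta_d-x$ is invertible for $d\geq1$. Extend $\ell=\sum_dq^d\ell_d$ linearly in $q^{\pm1}$. By \eqref{eq:chev}, it is the unique power series solution of
\[
\ell\circ\nabla=(q\partial_q+a_0\lambda)\circ\ell
\]
with constant term $\ell_0$. Put $J_d=\ell_d(1)\in K$.

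\begin{lemma}\label{lem:ell}
If $b\in H$ has degree at most $c$, then $\ell_d(b)=J_d\,\hat b(\theta_d,\lambda)$.
\end{lemma}

\begin{proof}
Let $b'$ have degree at most $k-2$. Then $Ab'=0$, so
\begin{equation}\label{eq:mult}
\ell_d(xb')=\theta_d\,\ell_d(b').
\end{equation}
We claim that $\ell_d(b')=0$ if, in addition, $b'$ vanishes on $\cP_0$. This is clear for $d=0$. For $d\geq1$, note that $xb'$ is supported on $\cP_1$, because the remaining points outside $\cP_0$ have level zero. By \eqref{eq:ell} and \eqref{eq:v}, $\ell_d(xb')$ is a linear combination of the $\ell_{d-1}(v_{p'})$ with $p'\in\cP_1$. These classes $v_{p'}$ have degree $c\leq k-2$ and vanish on $\cP_0$, by \eqref{eq:decouple}. The claim follows by induction from \eqref{eq:mult}.

Since $m<k$, the expression $u(x,\lambda)=x^{c-1}\hat b(x,\lambda)$ is a polynomial. The class $x^{c-1}b-u(x,\lambda)$ vanishes on $\cP_0$ and has degree at most $2c-1\leq k-2$. The claim and \eqref{eq:mult} give $\theta_d^{c-1}\ell_d(b)=u(\theta_d,\lambda)J_d$.
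\end{proof}

The image of $A$ is contained in the $\C[\lambda]$-span of the classes of degree at most $c$. Hence, for $b\in H$ and $d\ge1$,
\begin{equation}\label{eq:ellb}
\ell_d(b)=J_{d-1}\,\hat y(\theta_{d-1},\lambda),\qquad y=A\big((\theta_d-x)^{-1}b\big).
\end{equation}
The only denominators in $\hat y(\theta_{d-1},\lambda)$ are powers of $\theta_{d-1}$ and factors $\theta_d-a_p\lambda$.

\begin{lemma}\label{lem:hyper}
We have $J_{d+1}=h(\theta_d,\lambda,1)J_d$, where
\[
h(\theta,\lambda,z)=\frac{Q(\theta,\lambda,z)}{\theta^{c-1}(\theta+z)P(\theta+z,\lambda)}
\]
and $Q$ is a homogeneous polynomial with $Q(\theta,\lambda,0)=\gamma\,\theta^{m+c}$.
\end{lemma}

\begin{proof}
Define $h=\hat y(\theta,\lambda)$ for $y=A((\theta+z-x)^{-1})$. The recursion follows from \eqref{eq:ellb}. The function $h$ is homogeneous and has no pole along $\lambda=0$. By \eqref{eq:v},
\[
h=\sum_{p\in\cP}\frac{\hat v_p(\theta,\lambda)}{e_p\,(\theta+z-a_p\lambda)} .
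\]
The terms with $p\in\cP_1$ vanish by \eqref{eq:decouple} and \eqref{eq:zeros}. The other points outside $\cP_0$ have $a_p=0$. So $Q$ is a polynomial.

Now set $z=0$ and $\lambda=1$. By \eqref{eq:chev}, $(\theta-x)*(\theta-x)^{-1}=1-qy$. Evaluating at the point $x=\theta$ of $C_0$ gives $h=1/q$, which equals $\gamma\theta^m/P(\theta)$ by \eqref{eq:q}.
\end{proof}

In particular, no $J_d$ is identically zero. For fixed $\lambda_0\in\C$ and large $d$, the function $h(\theta_d,\lambda,1)$ is regular and nonzero at $\lambda_0$. So the integer
\[
\nu(\lambda_0):=\ord_{\lambda_0}J_d\quad(d\gg0)
\]
is well defined, and it equals $\sum_{d\geq0}\ord_{\lambda_0}h(\theta_d,\lambda,1)$.

\subsection{Comparison with the shift operator}

\begin{lemma}\label{lem:ord}
For all $\lambda_0\in\C$ we have $\ord_{\lambda_0}s=\nu(\lambda_0)-\nu(\lambda_0+1)$.
\end{lemma}

\begin{proof}
Since $S$ commutes with $\nabla$, the functional $\tau^{-1}\circ\ell\circ q^{-a_0}S$ solves the same differential equation as $\ell$. By Lemma \ref{lem:lead}, it is a power series with constant term $\tau^{-1}(s)\,\ell_0$. Therefore
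\[
\ell(q^{-a_0}Sb)=s\cdot\tau(\ell(b)).
\]
Take $b=1$ and $b=S^{-1}(q^{a_0})$. We find that both series
\begin{equation}\label{eq:two}
s(\lambda)\sum_dJ_d(\lambda+1)q^d\qquad\text{and}\qquad s(\lambda-1)^{-1}\sum_dJ_d(\lambda-1)q^d
\end{equation}
lie in $\ell(H[q^{\pm1}])$. By \eqref{eq:ellb}, the coefficient of $q^d$ in any element of $\ell(H[q^{\pm1}])$ has order at least $\nu(\lambda_0)$ at $\lambda_0$, once $d$ is large. Apply this to the first series in \eqref{eq:two} at $\lambda_0$, and to the second at $\lambda_0+1$. This gives the two required inequalities.
\end{proof}

For $t\in\Q$, put $\delta(t)=1$ if $t\in\Z$ and $\delta(t)=0$ otherwise.

\begin{lemma}\label{lem:gamma}
There is a function $\kappa\colon\Q/\Z\to\Z_{\geq0}$ such that, for all $\zeta\in\Q$,
\begin{equation}\label{eq:gamma}
\sum_{j=1}^n\delta(w_j\zeta)-\sum_{p\in\cP_0\setminus\{p_0\}}\delta\big((a_p-a_0)\zeta\big)=c\,\delta(\alpha\zeta)-\kappa(\alpha\zeta).
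\end{equation}
\end{lemma}

\begin{proof}
The first sum is the number of zeros of $s$ in $\zeta+\Z$. By Lemma \ref{lem:ord}, it equals $\nu(\zeta-L)-\nu(\zeta+L)$ for all large integers $L$. Recall that $\theta_d=d-\alpha\lambda$. By Lemma \ref{lem:hyper} and homogeneity, the roots $\theta$ of $Q(\theta,\lambda_0,1)$ are $o(|\lambda_0|)$ as $|\lambda_0|\to\infty$.

At $\lambda_0=\zeta-L$, neither the numerator nor the denominator of $h(\theta_d,\lambda,1)$ vanishes for any $d\geq0$. So $\nu(\zeta-L)=0$.

At $\lambda_0=\zeta+L$, the denominators have total order
\[
c\,\delta(\alpha\zeta)+\sum_{p\in\cP_0\setminus\{p_0\}}\delta\big((a_p-a_0)\zeta\big).
\]
Write $Q(\theta,\lambda,1)=Q_1(\theta)Q_2(\theta,\lambda)$, where $Q_2$ has no nonconstant factor depending on $\theta$ alone. Let $\kappa(t)$ be the number of roots of $Q_1$ in $-t+\Z$, counted with multiplicity. The factors $Q_1(\theta_d)$ have total order $\kappa(\alpha\zeta)$.

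It remains to find a large $L$ for which no $Q_2(\theta_d,\lambda)$ vanishes at $\zeta+L$. Let $L$ range over $[L_0,2L_0]$. At a zero, $\theta_d$ lies in $-\alpha\zeta+\Z$ and is $o(L_0)$, so it takes $o(L_0)$ values. For each value, $Q_2$ is a nonzero polynomial in $\lambda$ of degree at most $m+c$. Hence only $o(L_0)$ values of $L$ are excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:final}]
For $w\geq1$, let $\mu_w$ be the multiplicity of $w$ among $w_1,\dots,w_n$, minus the number of $p\in\cP_0$ with $a_p-a_0=w$. The levels in $\cP_0$ are distinct, so $\mu_w\geq-1$.

The left side of \eqref{eq:gamma} is $\Phi(\zeta)=\sum_w\mu_w\delta(w\zeta)$, a finitely supported function on $\Q/\Z$. By \eqref{eq:gamma}, it is invariant under translation by $1/\alpha$. Therefore
\[
\sum_{w\mid j}w\mu_w=\sum_{\zeta\in\Q/\Z}\Phi(\zeta)\exp(2\pi ij\zeta)
\]
vanishes unless $\alpha$ divides $j$. By induction on $w$, we get $\mu_w=0$ unless $\alpha$ divides $w$.

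Suppose that the largest $w$ with $\mu_w\neq0$ exceeds $\alpha$. Then $\mu_w=\Phi(1/w)=-\kappa(\alpha/w)$ is negative. So $w=a_p-a_0$ for some $p$, and $w\leq2\alpha$ by \eqref{eq:alpha}. Thus only $\mu_\alpha$ and $\mu_{2\alpha}$ can be nonzero.

We now count the weights at $p_0$, and add them using $\sum_jw_j=k\alpha$ and \eqref{eq:centre}. This gives
\[
\mu_\alpha+\mu_{2\alpha}=n+1-|\cP_0|,\qquad \mu_\alpha+2\mu_{2\alpha}=k-|\cP_0| .
\]
Subtracting, we obtain $c=-\mu_{2\alpha}\leq1$. This contradicts \eqref{eq:standing}.
\end{proof}

\section{Proof of the Main Theorem and of the results for GKM spaces}

\begin{proof}[Proof of the Main Theorem]
Take $T=S^1$. Since $n=k+c-1$, a counterexample would have $c=2$ and $k\geq6$, or $c\geq3$ and $k\geq c^2$. In both cases $k\geq\max(3c,c^2)$, and in particular $2k\geq n+2$. Propositions \ref{prop:decouple} and \ref{prop:final} then contradict each other.
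\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gkm}]
The inequality $k>(3n+2)/4$ is equivalent to $k\geq3c$. So (1) also follows from Propositions \ref{prop:decouple} and \ref{prop:final}.

For (2), we first show that the $T$-equivariant quantum cohomology $R$ is a domain. It is finite and free over $\C[\mathfrak t][q]$, and its generic fibre is a product of fields. If there were two or more factors, a nontrivial idempotent would partition $\cP$ into two nonempty sets.

By \cite[Corollary 1.4]{Ho}, the invariant spheres of Chern number at most $n+1$ connect all the fixed points. These spheres are lines, since $2k>n+1$. Choose one joining points $p,p'$ in different sets, and let $w$ be its weight. It is the only invariant line through $p$ and $p'$. The localization formula for Gromov--Witten invariants \cite[Section 5]{Hi} expresses $\mathcal A(p,p')$, up to a nonzero constant, as a quotient of products of weights $w'+jw$. Here $j\in\Z$ and $w'$ is a normal weight of the sphere. So $w$ does not divide $\mathcal A(p,p')$. Since $\mathcal A(p,p)\equiv\mathcal A(p,p')$ modulo $w$, the function $\mathcal A(p,p)/e_p$ has a pole along $w=0$.

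Let $O$ be the completed local ring of $\C[\mathfrak t][q]$ at the prime $(w,q)$. The algebra $R\otimes O$ is a product of local rings, indexed by the components of the fixed set of the subtorus with Lie algebra $\ker w$. Our sphere gives a factor of rank two, and the idempotent splits its generic fibre. Hence the branch of $x$ through $p$ lies in the fraction field of $O$. It is integral over $O$, so it lies in $O$. But by \eqref{eq:chev}, its derivative in $q$ at $q=0$ is $\mathcal A(p,p)/e_p$. This is a contradiction, so $R$ is a domain.

The determinant of $[p]*$ is therefore a nonzero polynomial on $\mathfrak t\times\C$, for any fixed point $p$. Choose the circle so that its restriction is nonzero. Then $[p]$ does not vanish identically on any component of $\Sigma$. By Lemma \ref{lem:valence}, Proposition \ref{prop:count} applies with $N=|\cP|=\chi(M)$.
\end{proof}

\begin{thebibliography}{GMP}

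\bibitem[Fu]{Fu} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.

\bibitem[GLS]{GLS} L. Godinho, N. Lindsay and S. Sabatini, \emph{On a symplectic generalization of a Hirzebruch problem}, arXiv:2403.00949.

\bibitem[GMP]{GMP} E. Gonz\'alez, C. Y. Mak and D. Pomerleano, \emph{Affine nil-Hecke algebras and quantum cohomology}, Adv. Math. 415 (2023); arXiv:2202.05785.

\bibitem[Ha]{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo 31 (1985), 433--486.

\bibitem[Hi]{Hi} A. Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[Ho]{Ho} D. Holmes, \emph{Hamiltonian GKM spaces via Gromov--Witten theory}, arXiv:2611.14020.

\bibitem[IR]{IR} P. Ionescu and F. Russo, \emph{Manifolds covered by lines and the Hartshorne conjecture for quadratic manifolds}, arXiv:1209.2047.

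\bibitem[Ir]{Ir} H. Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017), 315--343.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[KSZ]{KSZ} P. Konstantis, S. Sabatini and L. Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

\bibitem[LJ]{LJ} T. Liebenschutz-Jones, \emph{Shift operators and connections on equivariant symplectic cohomology}, arXiv:2104.01891.

\bibitem[MT]{MT} D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006), 72826.

\bibitem[Mu]{Mu} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989), 3000--3002.

\bibitem[S]{S} S. Sabatini, \emph{On the Chern numbers and the Hilbert polynomial of an almost complex manifold with a circle action}, Commun. Contemp. Math. 19 (2017); arXiv:1411.6458.

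\bibitem[T]{T} S. Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\end{thebibliography}

\end{document}
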